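\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bchi}{\overline{\chi}}

\begin{document}

\title{A short proof of non-vanishing for cubic Hecke $L$-functions}
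\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David, de Faveri, Dunn, and Stucky proved that $L(1/2,\chi_q)\neq 0$ for at least one seventh of the squarefree Eisenstein integers $q\equiv 1 \pmod{9}$, where $\chi_q$ is the cubic residue symbol. We give a short proof of their theorem, with the same proportion.

A single mean value estimate for factorable Dirichlet polynomials yields the first mollified moment, the second mollified moment, and the remainder in the squarefree sieve. Beyond textbook material, it requires only Heath-Brown's cubic large sieve and a classical upper bound for one smoothed sum of cubic Gauss sums.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

\subsection{The non-vanishing result}

According to a conjecture going back to Chowla \cite{Cho}, Dirichlet $L$-functions never vanish at the central point. The method of mollified moments confirms this for a positive proportion of the characters in several families. Iwaniec and Sarnak \cite{IS} obtained the proportion $1/3$ for the primitive characters to a large modulus, and Soundararajan \cite{Sou} obtained $7/8$ for a family of quadratic characters.

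Cubic characters are harder to treat, because their Gauss sums oscillate. Their natural ground field is $\Q(\omega)$, where $\omega:=e^{2\pi i/3}$. Write $N(x):=|x|^2$ for the norm and $\lambda:=\sqrt{-3}$ for the ramified prime. We call $q\in\Z[\omega]$ \emph{primary} if $q\equiv 1\pmod{3}$, and in that case we let $\chi_q:=(\frac{\cdot}{q})_3$ be the cubic residue symbol. It is a Hecke character when $q\equiv 1\pmod{9}$.

Luo \cite{Luo} showed that $L(1/2,\chi_q)\neq 0$ for infinitely many squarefree $q\equiv 1\pmod{9}$; see \cite{BY,BGL} for results of a similar kind. David and G\"ulo\u{g}lu \cite{DG} obtained the proportion $2/13$ under GRH. The first unconditional positive proportion is the following theorem of David, de Faveri, Dunn, and Stucky \cite[Theorem~1.1]{DDDS}.

\begin{theorem}\label{thm:main}
Let $\eps>0$. If $X$ is large enough in terms of $\eps$, then
\begin{equation*}
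\sum_{\substack{q\equiv 1\pmod{9}\\ N(q)\leq X\\ L(1/2,\chi_q)\neq 0}}\mu^2(q)\geq\Big(\frac17-\eps\Big)\sum_{\substack{q\equiv 1\pmod{9}\\ N(q)\leq X}}\mu^2(q).
\end{equation*}
\end{theorem}

Castillo, de Faveri, and Dunn \cite{CDD} have since treated quartic characters. Diaconu, Ion, Pa\c{s}ol, and Popa \cite{DIPP} treated characters of every order $r\geq3$ by multiple Dirichlet series, with the proportion $1/12$ in their squarefree cubic family. The unmollified cubic second moment was sharpened by de Faveri \cite{dF}. As far as we know, the argument of \cite{DDDS} is the only earlier one that reaches $1/7$. Our purpose is to give a much shorter proof of Theorem~\ref{thm:main}. It does not rely on any result from these four papers.

\subsection{The results on moments}\label{sec:results}

Sums run over primary elements unless another range is given. For $q\equiv 1\pmod{9}$ we remove the Euler factor at $\lambda$, and set
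\begin{equation*}
L_\lambda(s,\chi_q):=\sum_m\frac{\chi_q(m)}{N(m)^s}=(1-3^{-s})L(s,\chi_q),\qquad \zeta_\lambda(s):=\sum_m\frac{1}{N(m)^s}.
\end{equation*}
Fix $0<\delta<1/24$, and put $\theta:=\frac16-4\delta$ and $M:=X^\theta$. Fix a smooth function $P:\R\to[0,1]$, supported in $[-1,\theta]$, with $P(0)=1$. Our mollifier is
\begin{equation}\label{mollifier}
\cM(q):=\sum_{N(b)\leq M}\frac{\beta(b)\chi_q(b)}{N(b)^{1/2}},\qquad \beta(b):=\mu(b)P\Big(\frac{\log N(b)}{\log X}\Big).
\end{equation}
Finally, fix a smooth function $F:\R\to[0,1]$ supported in $(1,2)$, and write
\begin{equation*}
\check F:=\int_1^2F(y)\,dy,\qquad \kappa_0:=\frac{2\pi}{81\sqrt3},\qquad \kappa:=\frac{\kappa_0}{\zeta_\lambda(2)}.
\end{equation*}

\begin{theorem}\label{thm:moments}
As $X\to\infty$,
\begin{align}
\sum_{q\equiv1\pmod{9}}\mu^2(q)L_\lambda(1/2,\chi_q)\cM(q)F\Big(\frac{N(q)}{X}\Big)&=\kappa\check FX+o(X),\label{first}\\
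\sum_{q\equiv1\pmod{9}}\mu^2(q)|L_\lambda(1/2,\chi_q)\cM(q)|^2F\Big(\frac{N(q)}{X}\Big)&=\Big(1+\int_0^\theta P'(y)^2\,dy\Big)\kappa\check FX+o(X).\label{second}
\end{align}
\end{theorem}

Both formulas come from one mean value estimate. By a \emph{weight} we mean a smooth function $\R\to\C$ supported in $[\frac12,3]$. For $i\in\{1,2\}$, let $U_i$ be a weight, let $A_i\geq1$, and let $\beta_i$ be a sequence supported on $N(b)\leq M$ with $|\beta_i(b)|\leq1$. Consider the Dirichlet polynomials
\begin{equation}\label{Ddef}
\cD_i(q):=\sum_m\sum_bU_i\Big(\frac{N(m)}{A_i}\Big)\beta_i(b)\frac{\chi_q(mb)}{N(mb)^{1/2}}=:\sum_n\frac{\alpha_i(n)\chi_q(n)}{N(n)^{1/2}}.
\end{equation}

\begin{prop}\label{prop:mean}
Let $W$ be a weight, $\ell$ be primary, $\frac12\leq Q\leq X^{10}$, and
\begin{equation*}
\max\{N(\ell),A_1A_2/Q\}\leq Z\leq X^{10}.
\end{equation*}
Then, with $\varphi$ denoting Euler's function on $\Z[\omega]$,
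\begin{align*}
\sum_{\substack{x\\ \ell^2x\equiv1\pmod{9}}}\cD_1(\ell^2x)\overline{\cD_2(\ell^2x)}\,W\Big(\frac{N(x)}{Q}\Big)
&=\kappa_0Q\int_0^\infty W(y)\,dy\sum_{\substack{n_1n_2^2\text{ a cube}\\ (n_1n_2,\ell)=1}}\frac{\alpha_1(n_1)\overline{\alpha_2(n_2)}\varphi(n_1n_2)}{N(n_1n_2)^{3/2}}\\
&\quad+O\Big(X^\eps MQ^{1/2}\prod_{i=1}^2\big(Z^{1/2}+Z^{1/3}A_i^{2/3}\big)^{1/2}\Big).
\end{align*}
\end{prop}

The new step is Proposition~\ref{prop:gauss}, a mean square bound for the sums of Gauss sums that arise from Poisson summation. It replaces the Lindel\"of-on-average estimate of \cite[\S6]{DDDS}, together with the analysis of polar and integral terms in balanced and unbalanced ranges in \cite[\S7]{DDDS}. The first moment is the case $\cD_2=1$ of Proposition~\ref{prop:mean}, so no root number is ever averaged. We also compute no Euler product, since we do not pass through asymptotics for individual twisted moments. The cubic theta function still enters, but only through the upper bound in Lemma~\ref{lem:patterson}.

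Much of the framework is borrowed. The combination of a mollifier, a truncated squarefree sieve, and Poisson summation is due to Soundararajan \cite{Sou}. It was adapted to this family in \cite{DDDS}, which we also follow in passing to a primitive character when $q$ is not squarefree. The separation of variables after Poisson summation is as in Heath-Brown \cite{HB}. Twisted multiplicativity was used to find cancellation in bilinear sums of Gauss sums by Heath-Brown and Patterson \cite{HBP}. Merging two variables before applying the cubic large sieve is a device of \cite[\S2]{DDDS} and of the proof of \cite[Theorem~1.2]{dF}. The main terms are evaluated by the Fourier method for smooth sieve weights found in \cite[Appendix~D]{GT} and \cite{Pol}.


\section{High level sketch}

\subsection{The critical range}

This subsection is for orientation only. Suppose that $\ell=1$ and $A_1A_2=Q=X$, and pretend that all variables are squarefree and coprime. With $N_i:=A_iM$, Poisson summation leaves the error term
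\begin{equation}\label{sketch}
\frac{X}{N_1N_2}\sum_{0<N(k)\leq K}S_1(k)\overline{S_2(k)},\qquad K:=\frac{N_1N_2}{X}=M^2,
\end{equation}
where $S_i(k)=\sum_{m,b}U_i(N(m)/A_i)\beta_i(b)g(mb)\bchi_{mb}(k)$ and $g$ is the normalized Gauss sum.

The cubic large sieve bounds $N_i^{-1}\sum_k|S_i(k)|^2$ by $K+N_i+(KN_i)^{2/3}$. The middle term contributes exactly $X$ to \eqref{sketch}, so this just fails. However,
\begin{equation*}
g(mb)\bchi_{mb}(k)=g(b)\bchi_b(k)\cdot g(m)\bchi_m(kb),
\end{equation*}
so $b$ may be attached to $k$ instead of $m$. The large sieve then gives $KM+A_i+(KN_i)^{2/3}$. Here the term $A_i$ allows for a value of $kb$ at which the sum over $m$ has no cancellation, and Patterson's work rules this out. The best of the three bounds is at most
\begin{equation*}
K+(KA_i)^{1/2}M+(KN_i)^{2/3}.
\end{equation*}
Hence \eqref{sketch} is $\ll X^{5/6+\eps}M$, whatever the relative sizes of $A_1$ and $A_2$. This permits any $\theta<1/6$, and gives the proportion $\theta/(1+\theta)\to1/7$.

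\subsection{Conventions}\label{sec:conventions}

Throughout, $X$ is large, and all lengths and norms of twisting parameters are $X^{O(1)}$. The number $\eps>0$ is arbitrarily small and may change between occurrences. Divisor bounds are absorbed into $X^\eps$ without comment. The letter $\varpi$ denotes a primary prime. The variables $k$, $t$, and $\nu$ are not required to be primary.

Implied constants may depend on $\eps$, $\delta$, $P$, and $F$. They depend on a weight at most polynomially in the sup norms of finitely many of its derivatives. Thus multiplying a weight by $y^s$, with $\Re(s)$ bounded, costs a factor $(1+|s|)^{O_\eps(1)}$. This is harmless in an integral against a rapidly decaying function of $s$.

We fix a real weight $U_0$, supported in $[\frac12,2]$, such that $\sum_AU_0(y/A)=1$ for $y\geq1$. Here $A$ runs over the \emph{dyadic} values $1,2,4,\dots$. In particular $U_0(1)=1$.


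\section{Preliminaries}

\subsection{The cubic symbol and Gauss sums}

The facts in this subsection are classical; see \cite[Chapter~9]{IR} and \cite{HBP}. Each non-zero element of $\Z[\omega]$ is uniquely a product of a unit, a power of $\lambda$, and a primary element. For primary $n$, the symbol $\chi_n$ is a character modulo $n$ with $\chi_n(-1)=1$. It is completely multiplicative in $n$, and primitive if $n$ is squarefree. Cubic reciprocity states that $\chi_m(n)=\chi_n(m)$ for primary $m,n$. By the supplementary laws, the nine functions
\begin{equation}\label{supplement}
n\mapsto\chi_n(\omega^a\lambda^b),\qquad 0\leq a,b\leq2,
\end{equation}
are exactly the characters of the group of primary classes modulo $9$. Primary cubes are congruent to $1$ modulo $9$.

Let $\check e(z):=e^{2\pi i(z+\overline z)}$ and $g(n):=N(n)^{-1/2}\sum_{y\pmod{n}}\chi_n(y)\check e(y/n)$. For all primary $m,n$,
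\begin{equation}\label{twistmult}
|g(n)|=\mu^2(n)\qquad\text{and}\qquad g(mn)=g(m)g(n)\bchi_m(n),
\end{equation}
where both sides of the second identity vanish if $(m,n)\neq1$. For squarefree $n$ and any $k\in\Z[\omega]$,
\begin{equation}\label{gaussshift}
\sum_{y\pmod{n}}\chi_n(y)\check e\Big(\frac{ky}{\lambda n}\Big)=\chi_n(\lambda)\bchi_n(k)g(n)N(n)^{1/2}.
\end{equation}

There are $O(y^{1/2})$ squarefull elements of norm at most $y$, so
\begin{equation}\label{squarefull}
\sum_{\substack{n\text{ squarefull}\\ N(n)\leq X^{O(1)}}}N(n)^{-1/2}\ll X^\eps.
\end{equation}
Note that $n_1n_2$ is squarefull whenever $n_1n_2^2$ is a cube.

\subsection{The cubic large sieve and Patterson's bound}

These are our two deep inputs.

\begin{theorem}[{Heath-Brown \cite[Theorem~2]{HB}}]\label{thm:sieve}
For $A,B\geq1$ and complex numbers $c_b$,
\begin{equation*}
\sum_{N(a)\leq A}\mu^2(a)\Big|\sum_{N(b)\leq B}\mu^2(b)c_b\chi_a(b)\Big|^2\ll_\eps(AB)^\eps\big(A+B+(AB)^{2/3}\big)\sum_{N(b)\leq B}\mu^2(b)|c_b|^2.
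\end{equation*}
\end{theorem}

For a weight $U$, a length $A>0$, and $0\neq t\in\Z[\omega]$, put
\begin{equation*}
\cG(t,A):=\sum_mg(m)\bchi_m(t)U\Big(\frac{N(m)}{A}\Big).
\end{equation*}
Suppose that the primary part $t_1$ of $t$ is cube-free. Then Baier and Young \cite[Lemma~3.3]{BY} show that
\begin{equation}\label{BY}
\cG(t,A)\ll_\eps A^{1/2+\eps}N(t_1)^{1/4}+A^{5/6}N(t_1)^{-1/6+\eps}.
\end{equation}
The first term is the convexity bound for the associated Dirichlet series \cite[Lemma~4]{HBP}, and the second comes from Patterson's evaluation of its residue \cite{Pat}. The proof is by Mellin inversion, so the dependence on $U$ is as in \S\ref{sec:conventions}. The statement in \cite{BY} does not ask for $t_1$ to be cube-free. We use it only in that case, since a cube factor of $t_1$ gives no saving in the second term. For general $t$ we have the following consequence.

\begin{lemma}\label{lem:patterson}
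Let $0\neq t\in\Z[\omega]$, and let $t^\flat$ be the product of the primary primes that divide $t$ exactly once. Then
\begin{equation*}
\cG(t,A)\ll X^\eps\big(A^{1/2}N(t)^{1/4}+A^{5/6}N(t^\flat)^{-1/6}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Write $t=t'c^3$, where $c$ is primary and the primary part of $t'$ is cube-free. The factor $c^3$ only imposes the condition $(m,c)=1$. By M\"obius inversion and \eqref{twistmult},
\begin{equation*}
\cG(t,A)=\sum_{\substack{d\mid c\\ (d,t')=1}}\mu(d)g(d)\bchi_d(t')\,\cG\Big(t'd,\frac{A}{N(d)}\Big).
\end{equation*}
In each non-zero term the primary part of $t'd$ is cube-free, is a multiple of $t^\flat$, and divides $t$. Now apply \eqref{BY}.
\end{proof}

\subsection{Poisson summation}

The lattice dual to $\Z[\omega]$ with respect to $\check e$ is $\lambda^{-1}\Z[\omega]$. Hence, for a weight $W$ and a function $\Psi$ on $\Z[\omega]$ that is periodic modulo $c\neq0$,
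\begin{equation}\label{poisson}
\sum_{x\in\Z[\omega]}\Psi(x)W\Big(\frac{N(x)}{Q}\Big)=\frac{Q}{N(c)}\sum_{k\in\Z[\omega]}\widehat W\Big(\frac{N(k)Q}{N(c)}\Big)\sum_{y\pmod{c}}\Psi(y)\check e\Big(\frac{ky}{\lambda c}\Big).
\end{equation}
Here $\widehat W(|z|^2):=\frac{2}{\sqrt3}\int_\C W(|w|^2)\check e(-zw/\lambda)\,dw$, with $dw$ the Lebesgue measure. This is a radial Schwartz function of $z$. Therefore $\widehat W$ decays rapidly, and so does its Mellin transform on any vertical line in $\Re(s)>0$. Also $\widehat W(0)=81\kappa_0\int_0^\infty W(y)\,dy$.

\subsection{Hecke $L$-functions}

Every $q\equiv1\pmod{9}$ factors uniquely as
\begin{equation}\label{qfactor}
q=xa^2c^3,\qquad x,a,c\text{ primary},\qquad \mu^2(xa)=1,
\end{equation}
and then $xa^2\equiv1\pmod{9}$. Suppose that $q$ is not a cube. Then $\chi:=\chi_{xa^2}$ is a primitive Hecke character of conductor $(xa)\neq(1)$ and trivial infinite type, with $\chi(\lambda)=1$. Put
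\begin{equation*}
\gamma(s):=\Big(\frac{\sqrt3}{2\pi}\Big)^s\,\frac{\Gamma(1/2+s)}{\Gamma(1/2)}\,\frac{1-3^{-1/2}}{1-3^{-1/2-s}},\qquad \xi(s,\chi):=N(xa)^{s/2}\gamma(s)L_\lambda(1/2+s,\chi).
\end{equation*}
The function $\gamma$ is holomorphic for $\Re(s)>-1/2$, decays exponentially in vertical strips there, and has $\gamma(0)=1$. By Hecke's theorem \cite[VII, \S8]{Neu}, the function $\xi(s,\chi)$ is entire and decays rapidly in vertical strips, and
\begin{equation}\label{FE}
\xi(s,\chi)=w(\chi)\xi(-s,\bchi),\qquad |w(\chi)|=w(\chi)w(\bchi)=1.
\end{equation}
We need nothing more about $w(\chi)$.

For every $q\equiv1\pmod{9}$, define
\begin{equation}\label{Idef}
\begin{aligned}
I_1(q)&:=\frac{1}{2\pi i}\int_{(1)}L_\lambda(1/2+s,\chi_q)\gamma(s)\big(X^\delta N(q)\big)^s\,\frac{ds}{s},\\
I_2(q)&:=\frac{1}{\pi i}\int_{(1)}L_\lambda(1/2+s,\chi_q)L_\lambda(1/2+s,\bchi_q)\gamma(s)^2N(q)^s\,\frac{ds}{s}.
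\end{aligned}
\end{equation}
Let $\Phi_j(y):=\frac{1}{2\pi i}\int_{(1)}\gamma(s)^jy^{-s}\frac{ds}{s}$. Then $\Phi_j(y)=1+O(y^{1/4})$, and $\Phi_j(y)\ll_Cy^{-C}$ for every $C>0$. Expanding the $L$-functions gives
\begin{equation}\label{Isum}
\begin{aligned}
I_1(q)&=\sum_m\frac{\chi_q(m)}{N(m)^{1/2}}\Phi_1\Big(\frac{N(m)}{X^\delta N(q)}\Big),\\
I_2(q)&=2\sum_{m_1,m_2}\frac{\chi_q(m_1)\bchi_q(m_2)}{N(m_1m_2)^{1/2}}\Phi_2\Big(\frac{N(m_1m_2)}{N(q)}\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:afe}
Let $q\equiv1\pmod{9}$ satisfy $X<N(q)<2X$.
\begin{enumerate}
\item[(a)] If $q$ is squarefree, then $I_1(q)=L_\lambda(1/2,\chi_q)+O(X^{-10})$ and $I_2(q)=|L_\lambda(1/2,\chi_q)|^2$.
\item[(b)] If $q$ is not a cube, and $\chi=\chi_{xa^2}$ is as above, then $I_j(q)\ll X^{O(\eps)}\Lambda(\chi)^j$, where
\begin{equation*}
\Lambda(\chi):=\frac1X+\sum_{\substack{A\text{ dyadic}\\ A\leq X^\eps N(xa)^{1/2}}}\int_{(2\eps)}\Big|\sum_m\frac{\chi(m)}{N(m)^{1/2+s}}U_0\Big(\frac{N(m)}{A}\Big)\Big|\,|s\gamma(s)\,ds|.
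\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first integrand in \eqref{Idef} is $\xi(s,\chi_q)(X^\delta N(q)^{1/2})^s/s$. Move the line to $\Re(s)=-C$, crossing the pole at $s=0$. By \eqref{FE} the new integral is $O_C(X^{-\delta C})$. The second integrand is $\xi(s,\chi_q)\xi(s,\bchi_q)/s$, which is odd by \eqref{FE}. So $I_2(q)$ equals its residue at $s=0$.

(b) Let $\Re(z)=\eps$. Cauchy's formula on the strip $|\Re(s)|\leq1$ and \eqref{FE} give
\begin{equation*}
\xi(z,\chi)=\frac{1}{2\pi i}\int_{(1)}\Big(\frac{\xi(s,\chi)}{s-z}+w(\chi)\frac{\xi(s,\bchi)}{s+z}\Big)\,ds.
\end{equation*}
Expand the two Dirichlet series and insert the dyadic partition of unity. Move the line far to the right if $A>X^\eps N(xa)^{1/2}$, and to $\Re(s)=2\eps$ otherwise. On these lines $|s\pm z|^{-1}\ll|s|/|z|$. Since $\Lambda(\bchi)=\Lambda(\chi)$, both $\xi(z,\chi)$ and $\xi(z,\bchi)$ are $\ll X^{O(\eps)}\Lambda(\chi)/|z|$. Moreover
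\begin{equation*}
L_\lambda(1/2+z,\chi_q)=L_\lambda(1/2+z,\chi)\prod_{\varpi\mid c}\big(1-\chi(\varpi)N(\varpi)^{-1/2-z}\big),
\end{equation*}
and the product is $O(X^\eps)$. The claim follows on moving the lines in \eqref{Idef} to $\Re(s)=\eps$.
\end{proof}


\section{Twisted sums of cubic Gauss sums}

\begin{prop}\label{prop:gauss}
Let $A\geq\frac13$ and $B,K\geq1$. Let $U$ be a weight, let $c_b\ll1$, and let $0\neq t\in\Z[\omega]$. Put
\begin{equation*}
S(k):=\sum_m\sum_{N(b)\leq B}U\Big(\frac{N(m)}{A}\Big)c_b\,g(mb)\bchi_{mb}(tk).
\end{equation*}
Then
\begin{equation*}
\sum_{\substack{k\in\Z[\omega]\\ 0<N(k)\leq K}}|S(k)|^2\ll X^\eps AB\Big(K+(KA)^{1/2}B+N(t)^{1/6}(KAB)^{2/3}\Big).
\end{equation*}
\end{prop}

\begin{proof}
Write $k=\nu h$, where $h$ is primary and squarefree, and $\nu$ is the product of a unit, a power of $\lambda$, and a primary square. Fix $\nu$, and put
\begin{equation*}
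H:=\frac{K}{N(\nu)}\geq1,\qquad \Sigma_\nu:=\frac{1}{AB}\sum_{N(h)\leq H}\mu^2(h)|S(\nu h)|^2.
\end{equation*}
We bound $\Sigma_\nu$ in three ways.

First treat $mb$ as a single variable, which is squarefree because of the factor $g(mb)$. Theorem~\ref{thm:sieve} and cubic reciprocity give
\begin{equation}\label{bound1}
\Sigma_\nu\ll X^\eps\big(H+AB+(HAB)^{2/3}\big).
\end{equation}

Next, \eqref{twistmult} shows that
\begin{equation*}
S(\nu h)=\sum_{N(b)\leq B}c_b\,g(b)\bchi_b(t\nu h)\,\cG(t\nu hb,A).
\end{equation*}
The factor $g(b)\bchi_b(h)$ vanishes unless $n:=hb$ is squarefree. By Cauchy--Schwarz in $b$,
\begin{equation}\label{merged}
\Sigma_\nu\ll\frac{X^\eps}{A}\sum_{N(n)\leq HB}\mu^2(n)|\cG(t\nu n,A)|^2.
\end{equation}
Applying Theorem~\ref{thm:sieve} to \eqref{merged} gives
\begin{equation}\label{bound2}
\Sigma_\nu\ll X^\eps\big(HB+A+(HAB)^{2/3}\big).
\end{equation}

Alternatively, apply Lemma~\ref{lem:patterson} to each term of \eqref{merged}. We have $N(t\nu n)\leq N(t)KB$. Also $n/(n,t\nu)$ divides $(t\nu n)^\flat$, so the sum of $N((t\nu n)^\flat)^{-1/3}$ over these $n$ is $\ll X^\eps(HB)^{2/3}$. Therefore
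\begin{equation}\label{bound3}
\Sigma_\nu\ll X^\eps\big(V+(HAB)^{2/3}\big),\qquad V:=HB\big(N(t)KB\big)^{1/2}.
\end{equation}

Now observe that
\begin{align*}
\min\{H+AB,\ HB+A,\ V\}&\leq H+\min\{AB,HB\}+\min\{A,V\}\\
&\leq H+(HA)^{1/2}B+A^{2/3}V^{1/3}.
\end{align*}
Hence \eqref{bound1}, \eqref{bound2}, and \eqref{bound3} imply
\begin{equation*}
\Sigma_\nu\ll X^\eps\Big(H+(HA)^{1/2}B+H^{1/3}\big(N(t)K\big)^{1/6}(AB)^{2/3}+(HAB)^{2/3}\Big).
\end{equation*}
There are $O(y^{1/2})$ values of $\nu$ with $N(\nu)\leq y$. Thus $\sum_\nu H^\sigma\ll X^\eps K^{\max\{\sigma,1/2\}}$ for each fixed $\sigma>0$, and summing over $\nu$ completes the proof.
\end{proof}


\section{The mean value estimate: proof of Proposition~\ref{prop:mean}}

Expand $\cD_1\overline{\cD_2}$ and use cubic reciprocity. For each pair $n_1,n_2$ we must sum, against $W(N(x)/Q)$, the periodic function
\begin{equation*}
x\mapsto\mathbf 1_{\ell^2x\equiv1\pmod{9}}\cdot(\chi_{n_1}\bchi_{n_2})(\ell^2x)
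\end{equation*}
on $\Z[\omega]$. The term $k=0$ of \eqref{poisson} is $Q\widehat W(0)$ times the mean value of this function, whichever period is used. The mean value is $\varphi(n_1n_2)/(81N(n_1n_2))$ if $n_1n_2^2$ is a cube coprime with $\ell$, and is zero otherwise. This gives the main term. It remains to bound the terms $k\neq0$.

\subsection{Removing the squarefull part}

Let $m_1,b_1,m_2,b_2$ be the variables in \eqref{Ddef}, and let $r$ be the product of the primes whose square divides $m_1b_1m_2b_2$. Replace $m_i$ and $b_i$ by $u_im_i$ and $v_ib_i$, where $u_iv_i$ is composed of primes dividing $r$, and the new $m_i,b_i$ are coprime with $r$. From now on $n_i:=m_ib_i$ refers to the new variables. The conditions on them are precisely that $u_1v_1u_2v_2$ is squarefull with radical $r$, and that $n_1n_2$ is squarefree and coprime with $r$. Put
\begin{equation}\label{ER}
R:=N(r),\qquad E_i:=N(u_iv_i),\qquad\text{so that}\qquad E_1E_2\geq R^2.
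\end{equation}

The variables $u_i,v_i$ carry the factor $(E_1E_2)^{-1/2}$, whose sum is $\ll X^\eps$ by \eqref{squarefull}. We may therefore fix them and omit this factor. We also detect the congruence $\ell^2x\equiv1\pmod{9}$ with the characters $\psi_0$ modulo $9$, and fix $\psi_0$. Then
\begin{equation*}
\psi:=\psi_0\,\chi_{u_1v_1}\bchi_{u_2v_2}
\end{equation*}
is a character modulo $9r$. Write $w_i(m,b):=U_i(N(u_im)/A_i)\beta_i(v_ib)$. Up to a bounded factor, we are left with
\begin{equation}\label{reduced}
\sum_{\substack{m_1,b_1,m_2,b_2\\ \mu^2(rn_1n_2)=1}}\frac{w_1(m_1,b_1)\overline{w_2(m_2,b_2)}}{N(n_1n_2)^{1/2}}(\bchi_{n_1}\chi_{n_2})(\ell)\sum_{x\in\Z[\omega]}(\psi\chi_{n_1}\bchi_{n_2})(x)W\Big(\frac{N(x)}{Q}\Big).
\end{equation}

\subsection{The dual sum}

Apply \eqref{poisson} with $c=9rn_1n_2$. Write $y=y_0n_1n_2+9r(y_1n_2+y_2n_1)$, with $y_0,y_1,y_2$ running modulo $9r,n_1,n_2$ respectively. By \eqref{gaussshift} and the relation $\chi_{n_1}(n_2)\bchi_{n_2}(n_1)=1$, the sum over $x$ in \eqref{reduced} equals
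\begin{multline}\label{dual}
\frac{Q\,\psi(n_1n_2)\,(\chi_{n_1}\bchi_{n_2})(9\lambda r)}{N(n_1n_2)^{1/2}}\\
\times\sum_{k\in\Z[\omega]}\tau(k)\,g(n_1)\bchi_{n_1}(k)\,\overline{g(n_2)\bchi_{n_2}(k)}\;\widehat W\Big(\frac{N(k)Q}{81RN(n_1n_2)}\Big),
\end{multline}
where
\begin{equation*}
\tau(k):=\frac{1}{81R}\sum_{y_0\pmod{9r}}\psi(y_0)\check e\Big(\frac{ky_0}{9\lambda r}\Big).
\end{equation*}
The last sum factors into a sum modulo $9$ and a Gauss sum modulo each $\varpi\mid r$. The latter is at most $N(\varpi)^{1/2}$ in absolute value if $\varpi\nmid k$, and at most $N(\varpi)$ in any case. Hence
\begin{equation}\label{taubound}
\tau(k)\ll\big(N(f)/R\big)^{1/2},\qquad f:=(k,r).
\end{equation}
We discard $k=0$, fix one of the $O(X^\eps)$ values of $f$, and replace $k$ by $fk$.

\subsection{Separating the variables}

The expression \eqref{dual} vanishes unless each $n_i$ is squarefree and coprime with $r$. So the only condition in \eqref{reduced} that we must retain is $(n_1,n_2)=1$, which we detect by $\sum_{d\mid(n_1,n_2)}\mu(d)$. As $n_i$ is squarefree, there is a unique factorization $d=d_id_i'$ with $d_i\mid m_i$ and $d_i'\mid b_i$. Fix $d$ and these two factorizations, and replace $m_i,b_i$ by $d_im_i,d_i'b_i$.

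The variable $m_i$ now carries the weight $U_i(N(m_i)/A_i')$, where $A_i':=A_i/N(u_id_i)$, and we may assume that $A_i'\geq\frac13$. Restrict $b_i$ to a dyadic range $B_i/2<N(b_i)\leq B_i$, and put $N_i:=A_i'B_i$. Then
\begin{equation}\label{lengths}
B_i\ll M\qquad\text{and}\qquad N_i\ll\frac{A_iM}{E_iN(d)}.
\end{equation}
By the decay of $\widehat W$, we may restrict with negligible error to
\begin{equation}\label{Kdef}
0<N(k)\leq K:=\frac{X^\eps RN(d)^2N_1N_2}{N(f)Q}.
\end{equation}
In particular we may assume that $K\geq1$.

By \eqref{supplement} and cubic reciprocity, each of the two functions $\psi(n)\chi_n(9\lambda r)$ and $\overline\psi(n)\chi_n(9\lambda r)$ of a primary variable $n$ has the form $\bchi_n(t)$ for some $t\mid3r^3$. Also $g(dn)=g(d)g(n)\bchi_n(d)$. So the characters and Gauss sums that involve $m_i$ and $b_i$ combine to $g(m_ib_i)\bchi_{m_ib_i}(t_ik)$, conjugated if $i=2$. Here $t_i$ is independent of $k$, and
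\begin{equation}\label{tbound}
t_i\mid3r^3\ell fd.
\end{equation}

Finally, write $\widehat W$ as an inverse Mellin transform on the line $\Re(s)=\eps$. The factors $(N(m_i)/A_i')^{s-1}$ and $(N(b_i)/B_i)^{s-1}$ can be absorbed into the weight $U_i$ and the coefficients of $b_i$, and the integral over $s$ is harmless by \S\ref{sec:conventions}. In view of \eqref{taubound}, it suffices to estimate
\begin{equation}\label{separated}
X^\eps\Big(\frac{N(f)}{R}\Big)^{1/2}\frac{Q}{N(d)^2N_1N_2}\sum_{0<N(k)\leq K}|S_1(k)S_2(k)|,
\end{equation}
where $S_i$ is a sum as in Proposition~\ref{prop:gauss}, with parameters $A_i'$, $B_i$, and $t_i$.

\subsection{Endgame}

By Cauchy--Schwarz, Proposition~\ref{prop:gauss}, and \eqref{Kdef}, the quantity \eqref{separated} is
\begin{equation}\label{Deltas}
\ll\frac{X^\eps Q^{1/2}}{N(d)}(\Delta_1\Delta_2)^{1/2},\qquad \Delta_i:=K^{1/2}+(B_iN_i)^{1/2}+\big(N(t_i)K\big)^{1/6}N_i^{2/3}.
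\end{equation}
From \eqref{ER}, \eqref{lengths}, \eqref{tbound}, and the hypothesis on $Z$, we have
\begin{equation*}
K\ll\frac{X^\eps ZM^2}{RN(f)}\qquad\text{and}\qquad N(t_i)K\ll X^\eps Z^2M^2R^2N(d).
\end{equation*}
Using \eqref{lengths} again,
\begin{equation*}
\Delta_i\ll X^\eps M\Big(\frac{Z^{1/2}}{R^{1/2}}+\frac{A_i^{1/2}}{E_i^{1/2}}+\frac{Z^{1/3}A_i^{2/3}R^{1/3}}{E_i^{2/3}}\Big).
\end{equation*}
Thus $\Delta_i\ll X^\eps M(Z^{1/2}+Z^{1/3}A_i^{2/3})R^{1/3}$ in every case, and the factor $R^{1/3}$ improves to $R^{-1/3}$ if $E_i\geq R$. By \eqref{ER}, this happens for at least one $i$. So $R$ cancels from $\Delta_1\Delta_2$, and summing \eqref{Deltas} over $d$ and the $O(X^\eps)$ other choices proves Proposition~\ref{prop:mean}. \qed


\section{The squarefree sieve}

For all $q\equiv1\pmod{9}$, put $T_1(q):=I_1(q)\cM(q)$ and $T_2(q):=I_2(q)|\cM(q)|^2$. By Lemma~\ref{lem:afe}(a) and the identity $\mu^2(q)=\sum_{\ell^2\mid q}\mu(\ell)$, the left sides of \eqref{first} and \eqref{second} are, for $j=1$ and $j=2$ respectively,
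\begin{equation}\label{sieve}
\sum_\ell\mu(\ell)\sum_{\substack{x\\ \ell^2x\equiv1\pmod{9}}}T_j(\ell^2x)F\Big(\frac{N(\ell^2x)}{X}\Big)+O(1).
\end{equation}
Let $Y:=X^\delta$. Denote by $\cS_{M,j}$ the contribution of $N(\ell)\leq Y$ to this sum, and by $\cS_{R,j}$ that of $N(\ell)>Y$.

\subsection{The remainder}

\begin{prop}\label{prop:SR}
For $j\in\{1,2\}$ we have $\cS_{R,j}\ll X^{1-\delta+\eps}$.
\end{prop}

\begin{proof}
Write $q=xa^2c^3$ as in \eqref{qfactor}. A squarefree $\ell$ with $\ell^2\mid q$ divides $ac$, so
\begin{equation}\label{SRstart}
\cS_{R,j}\ll X^\eps\sum_{\substack{q\equiv1\pmod{9}\\ X<N(q)<2X\\ N(ac)>Y}}|T_j(q)|.
\end{equation}
Estimating \eqref{mollifier} and \eqref{Isum} trivially gives $T_j(q)\ll X^{1/2+\delta}M$. Hence the $O(X^{1/3})$ cubes $q$ contribute $\ll X^{5/6+\delta+\eps}M$, which is acceptable.

For the other $q$, fix $a$ and $c$, and put $Q:=X/N(a^2c^3)\geq\frac12$, so that $Q<N(x)<2Q$. Lemma~\ref{lem:afe}(b), Cauchy--Schwarz, and the inequality $y\leq1+y^2$ give, for both values of $j$,
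\begin{equation*}
T_j(q)\ll X^\eps\Big(1+\sum_{\substack{A\text{ dyadic}\\ A^2\leq X^\eps QN(a)}}\int_{(2\eps)}|\cD_{A,s}(a^2x)|^2\,|s\gamma(s)\,ds|\Big).
\end{equation*}
Here $\cD_{A,s}$ is the polynomial \eqref{Ddef} with length $A$, weight $U_0(y)y^{-s}$, and coefficients $\beta(b)\mathbf 1_{(b,c)=1}$.

By positivity we may sum the right side over all $x$ with $a^2x\equiv1\pmod{9}$, against a weight $W\geq\mathbf 1_{[1,2]}$. Apply Proposition~\ref{prop:mean} with $\ell=a$ and $Z=X^\eps N(a)$. Its main term is $\ll X^\eps Q$ by \eqref{squarefull}. So the sum over $x$ is
\begin{equation*}
\ll X^\eps\big(Q+MQ^{5/6}N(a)^{2/3}\big)=X^\eps\Big(\frac{X}{N(a)^2N(c)^3}+\frac{X^{5/6}M}{N(a)N(c)^{5/2}}\Big).
\end{equation*}
Summing over $Y<N(ac)\leq2X$, we find that these $q$ contribute $\ll X^\eps(X/Y+X^{5/6}M)$ to \eqref{SRstart}, as required.
\end{proof}

\subsection{The main sum}

Let $\rho(n):=\prod_{\varpi\mid n}(1+N(\varpi)^{-1})^{-1}$, and define the diagonal sums
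\begin{align*}
\cC_1(T)&:=\sum_{mb\text{ a cube}}\frac{\beta(b)\rho(mb)}{N(mb)^{1/2}}\Phi_1\Big(\frac{N(m)}{X^\delta T}\Big),\\
\cC_2(T)&:=2\sum_{m_1b_1(m_2b_2)^2\text{ a cube}}\frac{\beta(b_1)\beta(b_2)\rho(m_1b_1m_2b_2)}{N(m_1b_1m_2b_2)^{1/2}}\Phi_2\Big(\frac{N(m_1m_2)}{T}\Big).
\end{align*}

\begin{prop}\label{prop:SM}
For $j\in\{1,2\}$ we have
\begin{equation*}
\cS_{M,j}=\kappa X\int_1^2F(y)\,\cC_j(Xy)\,dy+O(X^{1-\delta+\eps}).
\end{equation*}
\end{prop}

\begin{proof}
Consider $j=2$. Insert dyadic partitions $U_0(N(m_i)/A_i)$ into \eqref{Isum}. The ranges with $A_1A_2>X^{1+2\delta}$ are negligible, both in $\cS_{M,2}$ and in the diagonal sums. In the other ranges, write $\Phi_2$ as an integral on the line $\Re(s)=\eps$. For each $\ell$ and $s$, the sum over $x$ in \eqref{sieve} is then $(X/(A_1A_2))^s$ times the sum in Proposition~\ref{prop:mean}, with $\beta_1=\beta_2=\beta$ and
\begin{equation*}
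Q=\frac{X}{N(\ell)^2},\qquad W(y)=F(y)y^s,\qquad U_1(y)=\overline{U_2(y)}=U_0(y)y^{-s}.
\end{equation*}
The case $j=1$ is the same, with an extra factor $X^{\delta s}$ and with $\cD_2=1$. The latter is the polynomial \eqref{Ddef} with $A_2=1$, $U_2=U_0$, and $\beta_2(b)=\mathbf 1_{b=1}$.

In both cases take $Z:=X^{2\delta}N(\ell)^2$, so that $A_1A_2\leq QZ=X^{1+2\delta}$. The error term in Proposition~\ref{prop:mean} is
\begin{equation*}
\ll X^\eps M(QZ)^{1/2}(A_1A_2)^{1/3}\leq X^\eps M(QZ)^{5/6}\ll X^{5/6+2\delta}M.
\end{equation*}
Summed over the dyadic ranges and $N(\ell)\leq Y$, this is $\ll X^{1-\delta+\eps}$.

In the main terms we undo the integral over $s$ and the dyadic partitions. This gives $\kappa_0X\int_1^2F(y)\cC_j(Xy)\,dy$, except that $\rho(n)$ is replaced by
\begin{equation*}
\frac{\varphi(n)}{N(n)}\sum_{\substack{N(\ell)\leq Y\\ (\ell,n)=1}}\frac{\mu(\ell)}{N(\ell)^2}=\frac{\rho(n)}{\zeta_\lambda(2)}+O\Big(\frac1Y\Big).
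\end{equation*}
Here $n$, the product of the summation variables, is squarefull. By \eqref{squarefull}, the term $O(1/Y)$ contributes $O(X^{1+\eps}/Y)$.
\end{proof}


\section{The main terms and the choice of mollifier}

By Propositions~\ref{prop:SR} and~\ref{prop:SM}, Theorem~\ref{thm:moments} follows once we show that
\begin{equation}\label{limits}
\cC_1(T)=1+o(1)\qquad\text{and}\qquad\cC_2(T)=1+\int_0^\theta P'(y)^2\,dy+o(1)
\end{equation}
as $X\to\infty$, uniformly for $X\leq T\leq2X$.

\subsection{The first mollified moment}

The sum of $N(mb)^{-1/2}$ over the pairs $m,b$ whose product is a cube converges. For each fixed pair we have $\beta(b)\to\mu(b)$ and $\Phi_1(N(m)/(X^\delta T))\to1$. By dominated convergence,
\begin{equation*}
\cC_1(T)\to\sum_{n\text{ a cube}}\frac{\rho(n)}{N(n)^{1/2}}\sum_{b\mid n}\mu(b)=1.
\end{equation*}

\subsection{The second mollified moment}

Fourier inversion for $e^yP(y)$ provides a Schwartz function $p$ such that
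\begin{equation}\label{fourier}
P(y)=\int_\R p(u)e^{-(1+iu)y}\,du.
\end{equation}
Put $z_j:=(1+iu_j)/\log X$ for $j\in\{1,2\}$. Then
\begin{equation}\label{C2integral}
\cC_2(T)=\iint_{\R^2}p(u_1)p(u_2)J\,du_1\,du_2,\qquad J:=\frac{1}{\pi i}\int_{(1/\log X)}\cZ(s,z_1,z_2)\gamma(s)^2T^s\,\frac{ds}{s},
\end{equation}
where
\begin{equation*}
\cZ(s,z_1,z_2):=\sum_{m_1b_1(m_2b_2)^2\text{ a cube}}\frac{\mu(b_1)\mu(b_2)\rho(m_1b_1m_2b_2)}{N(m_1m_2)^{1/2+s}N(b_1)^{1/2+z_1}N(b_2)^{1/2+z_2}}.
\end{equation*}
This series converges absolutely when $s,z_1,z_2$ have positive real parts. If their real parts are at least $-1/10$, its Euler factor at $\varpi$ is
\begin{equation*}
1+\frac{1}{N(\varpi)^{1+2s}}+\frac{1}{N(\varpi)^{1+z_1+z_2}}-\frac{1}{N(\varpi)^{1+s+z_1}}-\frac{1}{N(\varpi)^{1+s+z_2}}+O\big(N(\varpi)^{-6/5}\big).
\end{equation*}
Therefore
\begin{equation}\label{Zfactor}
\cZ(s,z_1,z_2)=\frac{\zeta_\lambda(1+2s)\zeta_\lambda(1+z_1+z_2)}{\zeta_\lambda(1+s+z_1)\zeta_\lambda(1+s+z_2)}\,\cH(s,z_1,z_2),
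\end{equation}
with $\cH$ holomorphic and bounded in that region. Since $\sum_{b\mid n}\mu(b)=\mathbf 1_{n=1}$, we have $\cH(s,s,s)=\cZ(s,s,s)=1$ for $s>0$. Hence $\cH(0,0,0)=1$.

By \eqref{Zfactor} we always have $J\ll(\log X)^{O(1)}$. At a cost of $o(1)$, we may thus restrict \eqref{C2integral} to $|u_1|,|u_2|\leq(\log X)^{1/2}$, where $z_1,z_2=o(1)$.

The function $\zeta_\lambda$ is the product of $1-3^{-s}$, the Riemann zeta function, and the non-principal Dirichlet $L$-function modulo $3$. By the classical zero-free region \cite[Theorems~6.7 and~11.4]{MV}, there is a constant $0<\eta<1/10$ such that $1/\zeta_\lambda(1+s)$ is holomorphic and of polynomial growth for $\Re(s)\geq-2\eta/\log(3+|\Im(s)|)$. Move the contour in $J$ to $\Re(s)=-\eta/\log(3+|\Im(s)|)$. The new integral is
\begin{equation*}
\ll\log X\int_\R X^{-\eta/\log(3+|y|)}e^{-|y|}\,dy=o(1).
\end{equation*}

The only pole crossed is at $s=0$. Near the origin,
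\begin{equation*}
2\cZ(s,z_1,z_2)\gamma(s)^2\,\frac{T^s}{s}=\frac{T^s}{s^2}\cdot\frac{(s+z_1)(s+z_2)}{z_1+z_2}\,\cH^*(s,z_1,z_2),
\end{equation*}
where $\cH^*$ is holomorphic, independent of $X$, and equal to $1$ at $(0,0,0)$. Taking the residue, and using $\log T=\log X+O(1)$, we obtain
\begin{align*}
J&=\big(1+o(1)\big)\Big(1+\frac{z_1z_2}{z_1+z_2}\big(\log X+O(1)\big)\Big)+o(1)\\
&=1+\frac{(1+iu_1)(1+iu_2)}{2+iu_1+iu_2}+o\big((1+|u_1|)(1+|u_2|)\big).
\end{align*}
Insert this into \eqref{C2integral} and extend the integration back to $\R^2$. By \eqref{fourier}, the term $1$ contributes $P(0)^2=1$. The next term equals
\begin{equation*}
\int_0^\infty(1+iu_1)e^{-(1+iu_1)y}\,(1+iu_2)e^{-(1+iu_2)y}\,dy,
\end{equation*}
so it contributes $\int_0^\infty P'(y)^2\,dy$. This proves \eqref{limits}, and with it Theorem~\ref{thm:moments}.

\subsection{The proportion of non-vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
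By Cauchy--Schwarz and Theorem~\ref{thm:moments}, if $\check F>0$ then
\begin{equation*}
\sum_{\substack{q\equiv1\pmod{9}\\ X<N(q)\leq2X\\ L(1/2,\chi_q)\neq0}}\mu^2(q)\geq\Big(1+\int_0^\theta P'(y)^2\,dy\Big)^{-1}\kappa\check FX+o(X).
\end{equation*}
Choose $P$ to be a smoothing of $1-y/\theta$ on $[0,\theta]$, so that the integral is as close to $1/\theta$ as we wish. We may also take $\theta$ close to $1/6$ and $\check F$ close to $1$. Hence, for any $\eps>0$, the left side is at least $(\frac17-\eps)\kappa X$ for all large $X$. Applying this to $X/2,X/4,\dots$, we find at least $(\frac17-2\eps)\kappa X$ such $q$ with $N(q)\leq X$, once $X$ is large.

On the other hand, counting lattice points in a disc gives
\begin{equation*}
\sum_{\substack{q\equiv1\pmod{9}\\ N(q)\leq X}}\mu^2(q)=\sum_{N(\ell)\leq X^{1/2}}\mu(\ell)\Big(\frac{\kappa_0X}{N(\ell)^2}+O\Big(\frac{X^{1/2}}{N(\ell)}\Big)\Big)=\kappa X+o(X).
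\end{equation*}
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}


\begin{thebibliography}{DDDS}

\bibitem[BY]{BY} S. Baier and M. P. Young, \emph{Mean values with cubic characters}, J. Number Theory \textbf{130} (2010), 879--903. Numbering as in arXiv:0804.2233.

\bibitem[BGL]{BGL} V. Blomer, L. Goldmakher, and B. Louvel, \emph{$L$-functions with $n$-th-order twists}, Int. Math. Res. Not. IMRN (2014), no.~7, 1925--1955.

\bibitem[CDD]{CDD} C. Castillo, A. de Faveri, and A. Dunn, \emph{Non-vanishing for quartic Hecke $L$-functions and ranks of elliptic curves}, arXiv:2604.01316.

\bibitem[Cho]{Cho} S. Chowla, \emph{The Riemann hypothesis and Hilbert's tenth problem}, Gordon and Breach, 1965.

\bibitem[DDDS]{DDDS} C. David, A. de Faveri, A. Dunn, and J. Stucky, \emph{Non-vanishing for cubic Hecke $L$-functions}, arXiv:2410.03048.

\bibitem[DG]{DG} C. David and A. M. G\"ulo\u{g}lu, \emph{One-level density and non-vanishing for cubic $L$-functions over the Eisenstein field}, Int. Math. Res. Not. IMRN (2022), no.~23, 18833--18873.

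\bibitem[dF]{dF} A. de Faveri, \emph{Optimal large sieve for fixed order characters}, arXiv:2610.04045.

\bibitem[DIPP]{DIPP} A. Diaconu, B. Ion, V. Pa\c{s}ol, and A. A. Popa, \emph{On the second moment and non-vanishing of central values of Hecke $L$-functions of $r$-th order characters}, arXiv:2607.27131.

\bibitem[GT]{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Kummer's conjecture for cubic Gauss sums}, Israel J. Math. \textbf{120} (2000), 97--124.

\bibitem[HBP]{HBP} D. R. Heath-Brown and S. J. Patterson, \emph{The distribution of Kummer sums at prime arguments}, J. Reine Angew. Math. \textbf{310} (1979), 111--130.

\bibitem[IR]{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem[IS]{IS} H. Iwaniec and P. Sarnak, \emph{Dirichlet $L$-functions at the central point}, Number theory in progress, Vol.~2, de Gruyter, 1999, 941--952.

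\bibitem[Luo]{Luo} W. Luo, \emph{On Hecke $L$-series associated with cubic characters}, Compos. Math. \textbf{140} (2004), 1191--1196.

\bibitem[MV]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem[Neu]{Neu} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Pat]{Pat} S. J. Patterson, \emph{A cubic analogue of the theta series}, J. Reine Angew. Math. \textbf{296} (1977), 125--161.

\bibitem[Pol]{Pol} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art.~12.

\bibitem[Sou]{Sou} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. (2) \textbf{152} (2000), 447--488.

\end{thebibliography}

\end{document}
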